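\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{conjone}{Conjecture 1}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
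\newcommand{\GL}{\mathrm{GL}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\run}[2]{\medskip\noindent\thesection.#1. \textbf{#2.}}

\begin{document}

\title{Deligne--Lusztig varieties in type $A$:\\
from $d$-hooks to $(d+1)$-hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dudas: for split groups of type $A$,
the disjointness of cohomology predicted by Brou\'e's conjecture and Craven's
formula hold for all unipotent $\Phi_d$-blocks if they hold for $d=1$. The
proof is an induction on $d$. Its geometric input is an exact sequence
obtained by distinguishing whether a hyperplane is rational or not.
\end{abstract}

\section*{Introduction}

Let $\G$ be a connected reductive group over $\mathbb{F}=\overline{\mathbb{F}}_p$,
let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure, and let
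$\ell\neq p$ be a prime. The unipotent characters of $\G^F$ fall into
$\Phi_d$-blocks, indexed by $d$-cuspidal pairs \cite{BMM}. Brou\'e's abelian
defect group conjecture leads one to expect that each block is governed by the
cohomology of a single Deligne--Lusztig variety \cite{BMa}. The candidates were
found by Brou\'e and Michel \cite{BMi} for tori, and by Digne and Michel
\cite{DM} in general. For split $\G$ they are the varieties $\X(I,\bw F)$
attached to \emph{$d$-periodic} pairs: $I$ is a set of simple reflections and
$\bw$ is a positive braid with $\bw^d=\bpi/\bpi_I$, where $\bpi$ and $\bpi_I$
are the full twists of $\G$ and of the Levi subgroup $\bL_I$. Craven \cite{Cra}
predicted the degree in which each character occurs, by means of a function
$C_d$ recalled in \S1.4. Over $\qlb$ these expectations take the following
form \cite{Du1}.

\begin{conjone}
Each unipotent $d$-cuspidal pair has a conjugate $(\bL_I^{\bw F},\chi)$, with
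$(I,\bw)$ a $d$-periodic pair, for which the local system $\cF_\chi$ defined
by $\chi$ has the following properties.
\begin{itemize}
\item[\textup{(i)}] No irreducible character of $\G^F$ occurs in
$\Hh^i(\X(I,\bw F),\cF_\chi)$ for two values of $i$.
\item[\textup{(ii)}] A unipotent character $\rho$ can occur in
$\Hh^i(\X(I,\bw F),\cF_\chi)$ only if it belongs to the $\Phi_d$-block of
$\chi$ and $i=C_d(\deg\rho/\deg\chi)$.
\end{itemize}
\end{conjone}

In split type $A$ the case $d=1$ concerns only the variety
$\X(\bpi)=\X(\varnothing,\bpi F)$. We give a new proof of the main result of
\cite{Du1} (see Corollary~\ref{cor:main}).

\begin{mainthm}[Dudas]
If Conjecture~1 is true for $d=1$ in the split groups of type $A$, then it is
true in these groups for every $d\geq1$.
\end{mainthm}

The hypothesis has since been established by Bonnaf\'e, Dudas and Rouquier
\cite[Theorem~B]{BDR}, so the conclusion is now unconditional. More recently,
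Eteve \cite{Et} proved disjointness for suitable periodic elements in all
types, using the free monodromic Hecke category. His main theorems concern (i)
and the endomorphism algebra, rather than the degrees in (ii). Neither result
is used here.

As in \cite{Du1}, we reduce to varieties $\X_{n,d}$ whose cohomology adds one
$d$-hook to a partition, and we extract the cohomology of $\X_{n,1}$ from that
of $\X(\bpi)$. The difference lies in the inductive step, which is the bulk of
that paper. Dudas computes the Harish-Chandra \emph{restriction} of the
cohomology, using his theory of quotients of Deligne--Lusztig varieties
\cite{Du2}. Characters must then be recovered from their restrictions, and
spurious characters of rectangular shape must be excluded. This takes a case
analysis on Frobenius eigenvalues and a further, descending, induction starting
from Lusztig's results on Coxeter varieties \cite{Lu}.

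We use Harish-Chandra \emph{induction} instead. One can add a box and then a
$d$-hook, or a $d$-hook and then a box. Theorem~\ref{thm:seq} says that the
difference between the two operations is measured by
$\mathbb{G}_m\times\X_{n,d+1}$. Its proof is linear algebra. All the terms are
representations of the same group $\GL_n(q)$, so multiplicities can be read off
directly, and a plain induction on $d$ suffices. Quotient varieties, Coxeter
varieties and Frobenius eigenvalues are not needed.

The exact sequence has known relatives. It is a parabolic counterpart of the
sequence of Digne, Michel and Rouquier relating $\X(\bs^2\bb)$, $\X(\bs\bb)$
and $\X(\bb)$ \cite[Proposition~3.2.10]{DMR}, and a factor $\mathbb{G}_m$ also
appears in the restriction triangle of \cite{Du1}. It mirrors the relation
expressing $P_{d+1,1}$ as a multiple of $[P_{1,0},P_{d,1}]$ in the skein
algebra of the torus \cite{MS}. Gorsky and Negu\c{t} \cite{GN} have studied
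such commutators in the trace of the affine Hecke category.

\section{Periodic varieties for $\GL_n$}

We work with $\G=\GL(V)$, where $V=\mathbb{F}^n$ and $F$ raises coordinates to
the $q$-th power. This is enough for any split group of type $A_{n-1}$. Indeed,
$\X(I,\bw F)$ depends only on the adjoint group. The unipotent characters of
the group and of its Levi subgroups, hence the local systems, come from the
adjoint group \cite[Proposition~7.10]{DL}, and so do the $d$-cuspidal pairs and
their blocks \cite{BMM}. Finally, all the constituents that we find will be
unipotent.

Let $s_1,\dots,s_{n-1}$ be the simple reflections of $\mathfrak{S}_n$, and let
$\bs_1,\dots,\bs_{n-1}$ be their lifts to the braid monoid $B^+$. For a
partition $\lambda$ of $n$, let $\varphi_\lambda$ be the irreducible character
of $\mathfrak{S}_n$ and $\chi_\lambda$ the unipotent character of $\GL_n(q)$
labelled by $\lambda$, with $\chi_{(n)}=1$. Let $E_\lambda$ be a $\qlb$-module
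affording $\chi_\lambda$. All varieties are reduced.

\run{1}{Parabolic varieties}
We recall the construction of \cite{DM}. Write $\bP_I=\bL_I\bU_I$ for the
standard parabolic subgroups. We represent $\mathfrak{S}_n$ by permutation
matrices; by Lang's theorem other lifts give isomorphic varieties. Let
$\bb=\bw_1\cdots\bw_r$, where $\bw_k$ is the reduced lift of
$w_k\in\mathfrak{S}_n$. Assume that $\bw_k^{-1}I_k\bw_k=I_{k+1}$ for sets of
simple reflections $I=I_1,\dots,I_{r+1}=I$, viewed in $B^+$. Then
\[
\widetilde\X(I,\bb F)=\bigl\{(g_k\bU_{I_k})_{1\leq k\leq r}\ \big|\
g_k^{-1}g_{k+1}\in\bU_{I_k}w_k\bU_{I_{k+1}},\ \text{where }g_{r+1}=F(g_1)\bigr\},
\]
and $\X(I,\bb F)$ is defined in the same way with $\bP$ in place of $\bU$. Up
to isomorphism these varieties do not depend on the factorisation of $\bb$.
They are smooth, of dimension the length of $\bb$, and the first is a
$\G^F$-equivariant Galois covering of the second with group $\bL_I^{\bb F}$. A
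representation $E$ of this group therefore defines a local system $\cF_E$ on
$\X(I,\bb F)$.

We shall use the general transitivity isomorphism of \cite{DM}. If $I\subset J$,
if $\bb$ normalises $J$, and if $\bv$ is a positive braid of $\bL_J$ such that
$\bv\bb$ normalises $I$, then
\begin{equation}\label{eq:trans0}
\widetilde\X(I,\bv\bb F)\simeq\widetilde\X(J,\bb F)\times_{\bL_J^{\bb F}}
\widetilde\X_{\bL_J}(I,\bv\,\bb F),
\end{equation}
the last variety being formed in $\bL_J$ with the Frobenius endomorphism $\bb F$.

\run{2}{Lines and hyperplanes}
For $1\leq d\leq n$, set
\[
J_d=\{s_{d+1},\dots,s_{n-1}\},\qquad
\bb_d=(\bs_1\cdots\bs_{n-1})(\bs_{n-1}\cdots\bs_d),\qquad
\X_{n,d}=\X(J_d,\bb_dF).
\]
This braid is not the one chosen in \cite{Du1}, but Conjecture~1 leaves the
choice free. It has length $2n-d-1$, and its image in $\mathfrak{S}_n$ is the
cycle $(1,\dots,d)$. Thus $\bL_{J_d}^{\bb_dF}=\GL_1(q^d)\times\GL_{n-d}(q)$.
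We inflate representations of $\GL_{n-d}(q)$ to this group, and write $\cF_\mu$
for $\cF_{E_\mu}$.

\begin{lem}\label{lem:per}
The braid $\bb_d$ centralises $J_d$, and $\bb_d^{\,d}=\bpi/\bpi_{J_d}$.
\end{lem}

\begin{proof}
Let $\bj_k=\bs_k\cdots\bs_{n-1}\bs_{n-1}\cdots\bs_k$, with $\bj_n=1$. It is
classical that these braids commute, that $\bj_k$ commutes with $\bs_i$ for
$i\neq k-1,k$, and that $\bpi=\bj_1\cdots\bj_n$ and
$\bpi_{J_d}=\bj_{d+1}\cdots\bj_n$. Since $\bb_d=\bs_1\cdots\bs_{d-1}\bj_d$, the
first assertion follows. It remains to see that $\bb_d^{\,d}=\bj_1\cdots\bj_d$,
which is clear for $d=1$. Put $\bb=\bb_{d+1}$. Then $\bb_d=\bb\bs_d$, and
$\bs_{i+1}\bb=\bb\bs_i$ for $i<d$. Hence $\bb_d^{\,d}=\bb^d\bs_1\cdots\bs_d$,
and so $\bb^{d+1}=\bb_d^{\,d}\,\bj_{d+1}$.
\end{proof}

For a line $D\subset V$, write $D_i=D+FD+\dots+F^{i-1}D$, with $D_0=0$.

\begin{lem}\label{lem:model}
The variety $\X_{n,d}$ is the variety of pairs $(D,H)$, where $D$ is a line and
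$H$ is a hyperplane of $V$, such that
\[
D\not\subset H,\qquad F^iD\subset H\quad(0<i<d),\qquad F^dD\not\subset H.
\]
For such a pair, $V/D_d$ has dimension $n-d$ and carries a semilinear bijection
$\sigma$ characterised by
\begin{equation}\label{eq:sigma}
\sigma(v+D_d)=Fv+D_d\qquad\text{whenever }Fv\in H.
\end{equation}
The local system $\cF_E$ is associated with $E$ and the $\GL_{n-d}(q)$-torsor
of $\sigma$-fixed bases of $V/D_d$.
\end{lem}

\begin{proof}
Use the two factors in the definition of $\bb_d$. A point of $\X_{n,d}$
consists of two flags $(V_1\subset\dots\subset V_d)$ and
$(V'_1\subset\dots\subset V'_{d-1}\subset H)$, where indices are dimensions
and $H$ is a hyperplane. The relative position $s_1\cdots s_{n-1}$ means that
$V_1\not\subset H$ and $V'_i=V_{i+1}\cap H$. The relative position
$s_{n-1}\cdots s_d$ means that $V'_i=FV_i$ for $i<d$ and $FV_d\not\subset H$.
With $D=V_1$ we obtain $V_{i+1}=D\oplus FV_i$. Hence $V_i=D_i$, and $(D,H)$
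satisfies the stated conditions. Conversely, these conditions give
$D\not\subset FD_i$ for $i<d$. So $\dim D_i=i$ for $i\leq d$, and $V_i=D_i$,
$V'_i=FD_i$ define the inverse morphism.

Since $D_d\cap H=FD_d\cap H=FD_{d-1}$, inclusions induce isomorphisms
\[
V/D_d\ \xleftarrow{\ \sim\ }\ H/FD_{d-1}\ \xrightarrow{\ \sim\ }\ V/FD_d .
\]
Composing $F:V/D_d\to V/FD_d$ with the resulting identification gives $\sigma$.
A point of $\widetilde\X(J_d,\bb_dF)$ provides bases of these three spaces.
They correspond under the two isomorphisms, and the last is the image of the
first by $F$. So the first is fixed by $\sigma$. This defines a morphism of
$\GL_{n-d}(q)$-torsors from $\widetilde\X(J_d,\bb_dF)/\GL_1(q^d)$ to the torsor
of fixed bases, which is necessarily an isomorphism.
\end{proof}

Let $\X'=\X(I,\bv F)$ be a parabolic variety for $\GL_{n-d}$, acting on the
last $n-d$ coordinates. Let $\chi$ be a character of its Galois group, extended
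trivially to $\GL_1(q^d)$. By \eqref{eq:trans0} and the K\"unneth formula,
\begin{equation}\label{eq:trans}
\Hh^k\bigl(\X(I,\bv\bb_dF),\cF_\chi\bigr)\simeq
\bigoplus_{i+j=k}\Hh^i(\X_{n,d},\cF_{E^j}),
\qquad\text{where }E^j=\Hh^j(\X',\cF_\chi).
\end{equation}
The same holds with compact supports.

\run{3}{Hooks and blocks}
Fix $s\geq n$. We encode a partition $\mu$ of size at most $n$ by its
$\beta$-set $X=\{\mu_i+s-i\mid 1\leq i\leq s\}$. If $x\in X$ and $x+d\notin X$,
replacing $x$ by $x+d$ adds a $d$-hook to $\mu$. We denote the result by
$\mu*_dx$. A $1$-hook is a box.

Let $\mathrm{R}$ be Harish-Chandra induction from $\GL_{m-1}(q)\times\GL_1(q)$
to $\GL_m(q)$, with the trivial character on $\GL_1(q)$. Then
$\mathrm{R}(\chi_\mu)=\sum\chi_{\mu^+}$, where $\mu^+$ runs over the partitions
obtained by adding a box to $\mu$.

For a positive braid $\bb$ with image $w\in\mathfrak{S}_n$ we have
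\begin{equation}\label{eq:DL}
\sum_i(-1)^i\,\Hc^i\bigl(\X(\varnothing,\bb F),\qlb\bigr)
=\sum_\lambda\varphi_\lambda(w)\chi_\lambda .
\end{equation}
Indeed, the left-hand side depends only on $w$ \cite[\S3.3]{DMR}, and the
formula for reduced braids is in \cite{LS}. Apply \eqref{eq:trans} with
$I=\varnothing$ and $\bv$ a lift of an arbitrary element of
$\mathfrak{S}_{n-d}$. The Murnaghan--Nakayama rule and the linear independence
of the $\varphi_\mu$ give the familiar formula
\begin{equation}\label{eq:euler}
\sum_i(-1)^i\,\Hc^i(\X_{n,d},\cF_\mu)
=\sum_{x\in X,\ x+d\notin X}\pm\,\chi_{\mu*_dx}.
\end{equation}

The unipotent $d$-cuspidal pairs of $\GL_n(q)$ are, up to conjugacy, the pairs
$(\GL_1(q^d)^a\times\GL_{n-ad}(q),1\otimes\chi_\nu)$, where $\nu$ is a $d$-core
of size $n-ad$. The corresponding block consists of the $\chi_\lambda$ such
that $\lambda$ is obtained from $\nu$ by adding $a$ hooks of length $d$
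\cite{FS,BMM}.

\run{4}{Craven's function}
Let $P$ be a polynomial whose non-zero roots $z_k$, listed with multiplicity,
are roots of unity. Let $\operatorname{val}P$ be its order of vanishing at $0$.
Taking arguments in $[0,2\pi)$, set
\[
C_d(P)=\frac{\deg P+\operatorname{val}P}{d}
+\#\{k\mid\operatorname{Arg}z_k<2\pi/d\}-\tfrac12\#\{k\mid z_k=1\}.
\]
This function takes products to sums, so it extends to quotients. Degrees of
unipotent characters are viewed as polynomials in $q$.

The next lemma rewrites a formula of Craven \cite{Cra}, also used in
\cite{Du1}, in terms of the \emph{gap function}
$g(k)=\#\{y\notin X\mid 0\leq y<k\}$ of $\mu$.

\begin{lem}\label{lem:craven}
If $\mu$ has size $n-d$ and $\lambda=\mu*_dx$, then
\[
C_d(\deg\chi_\lambda/\deg\chi_\mu)=2n-d-1-g(x)-g(x+d).
\]
\end{lem}

\begin{proof}
The degree formula \cite[\S13.8]{Car} gives
\[
\frac{\deg\chi_\lambda}{\deg\chi_\mu}
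=\pm\prod_{k=1}^d\frac{q^{n-d+k}-1}{q^{x+k}-1}
\prod_{y\in X\smallsetminus\{x\}}\frac{q^{x+d}-q^y}{q^x-q^y}.
\]
For $k\neq l$ we have $C_d(q^k-q^l)=(k+l)/d+\lceil|k-l|/d\rceil-\frac12$.
Since $\sum_{k=1}^d\lceil(m+k)/d\rceil=m+d$, the first product contributes
$2(n-d-x)$. The factor indexed by $y$ contributes $2$ if $y<x$, $1$ if
$x<y<x+d$, and $0$ if $y>x+d$. There are $x-g(x)$ factors of the first kind
and $d-1+g(x)-g(x+d)$ of the second. Adding up gives the result.
\end{proof}

Set $\delta_d(\mu,x)=2n-d-1+g(x)+g(x+d)$. Our aim is the following statement.

\medskip
\noindent$(\mathrm{P}_{n,d})$\quad\emph{For every partition $\mu$ of $n-d$,
there is an isomorphism of graded $\GL_n(q)$-modules}
\[
\Hc^\bullet(\X_{n,d},\cF_\mu)\simeq
\bigoplus_{x\in X,\ x+d\notin X}E_{\mu*_dx}\,[-\delta_d(\mu,x)].
\]

The variety $\X_{n,d}$ is smooth of dimension $2n-d-1$, and the $E_\lambda$ are
self-dual. By Poincar\'e duality and Lemma~\ref{lem:craven},
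$(\mathrm{P}_{n,d})$ is therefore equivalent to
\begin{equation}\label{eq:ordinary}
\Hh^\bullet(\X_{n,d},\cF_\mu)\simeq\bigoplus_{\lambda=\mu*_dx}
E_\lambda\,[-C_d(\deg\chi_\lambda/\deg\chi_\mu)]
\qquad\text{for every }\mu.
\end{equation}

\section{Decomposition of a finite covering}

We now compare the two orders in which a box and a $d$-hook can be added to a
partition. The result is unconditional. The Tate twists serve only in
Remark~\ref{rmk:frob}.

\begin{thm}\label{thm:seq}
Let $1\leq d<n$, and let $\mu$ be a partition of $n-d-1$. There are
$\GL_n(q)$-modules $\cH^i$ and exact sequences
\[
\cdots\to\cH^i\to\bigoplus_{\mu^+}\Hc^i(\X_{n,d},\cF_{\mu^+})
\xrightarrow{\ r_i\ }\mathrm{R}\,\Hc^{i-2}(\X_{n-1,d},\cF_\mu)(-1)
\to\cH^{i+1}\to\cdots,
\]
\[
0\to\Hc^{i-1}(\X_{n,d+1},\cF_\mu)\to\cH^i\to
\Hc^{i-2}(\X_{n,d+1},\cF_\mu)(-1)\to0,
\]
where $\mu^+$ runs over the partitions obtained by adding a box to $\mu$. All
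the maps commute with $F$.
\end{thm}

\begin{proof}
Let $\Z\to\X_{n,d}$ be the finite \'etale covering which parametrises the
$\sigma$-stable hyperplanes $K/D_d$ of $V/D_d$. It is the quotient of the torsor
of fixed bases by the stabiliser in $\GL_{n-d}(q)$ of a hyperplane. The fixed
bases of $K/D_d$ form a $\GL_{n-d-1}(q)$-torsor over $\Z$. Let $\cF$ be the
local system associated with this torsor and $E_\mu$. Its direct image on
$\X_{n,d}$ is $\cF_{\mathrm{R}(E_\mu)}$, so
\[
\Hc^i(\Z,\cF)=\bigoplus_{\mu^+}\Hc^i(\X_{n,d},\cF_{\mu^+}).
\]
By \eqref{eq:sigma}, the subspace $\sigma(K/D_d)$ is the image of $FK\cap H$ in
$V/D_d$. Therefore, with $K$ denoting a hyperplane of $V$,
\[
\Z=\{(D,H,K)\mid(D,H)\in\X_{n,d},\ D_d\subset K,\ FK\cap H\subset K\}.
\]
Note that $H\neq K$ because $D\subset K$, and $H\neq FK$ because
$F^dD\subset FK$.

Let $\Z_0$ be the closed subvariety where $FK=K$, let $\Z_1$ be its complement,
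and set $\cH^i=\Hc^i(\Z_1,\cF)$. The first sequence will be the long exact
sequence of this decomposition. All the constructions below commute with
$\GL_n(q)$ and $F$.

\medskip
\noindent\textbf{Case (1): $K$ is rational.}
Fix $K=FK$. Then $(D,H,K)$ lies in $\Z$ if and only if $D\subset K$, $H\neq K$,
and $(D,H\cap K)$ lies in the variety $\X_{n-1,d}$ of the space $K$. The
hyperplanes $H\neq K$ with a given intersection $H\cap K$ form an affine line.
So this part of $\Z_0$ is an affine line bundle over $\X_{n-1,d}$. By
\eqref{eq:sigma}, the restriction of $\sigma$ to $K/D_d$ is the map attached to
$(D,H\cap K)$. Thus $\cF$ is the pull-back of $\cF_\mu$. The group $\GL_n(q)$
permutes the rational hyperplanes transitively, and the stabiliser of $K$ acts
on $\X_{n-1,d}$ and $\cF_\mu$ through $\GL(K)^F$. Hence
\[
\Hc^i(\Z_0,\cF)\simeq\mathrm{R}\,\Hc^{i-2}(\X_{n-1,d},\cF_\mu)(-1).
\]

\noindent\textbf{Case (2): $K$ is not rational.}
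The conditions $H\neq K$, $H\neq FK$ and $FK\cap H\subset K$ now say that $H$ is
a third member of the pencil spanned by $K$ and $FK$. In particular
$H\cap K=H\cap FK=K\cap FK$. If $D_d\subset K$, then $FD_{d-1}\subset K\cap FK$
and $F^dD\subset FK$. So the condition $(D,H)\in\X_{n,d}$ reduces to
$D\not\subset FK$ and $F^dD\not\subset K$. Consequently, forgetting $H$ maps
$\Z_1$ onto
\begin{align*}
\mathrm{Y}&=\{(D,K)\mid D\not\subset FK,\ D_d\subset K,\ F^dD\not\subset K\}\\
&=\{(D,K)\mid(D,FK)\in\X_{n,d+1}\},
\end{align*}
and the fibre is the pencil with the two points $K$ and $FK$ removed. The map
$(D,K)\mapsto(D,FK)$ is finite and bijective from $\mathrm{Y}$ to $\X_{n,d+1}$,
so it does not affect cohomology.

Since $V=K\oplus F^dD$, the natural map $K/D_d\to V/D_{d+1}$ is an isomorphism.
It carries the map $\sigma$ of $(D,H)$ to that of $(D,FK)$. Indeed, by
\eqref{eq:sigma}, both send the class of $v$ to the class of $Fv$ when $v\in K$
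and $Fv\in H$, and every class contains such a $v$. Thus $\cF$ is the pull-back
of $\cF_\mu$ from $\X_{n,d+1}$.

A third member of the pencil is given by the graph of an isomorphism, inside
$V/(K\cap FK)=V/K\oplus V/FK$. Let $\cL$ be the line bundle $V/K$ on
$\mathrm{Y}$, so that $V/FK\simeq\cL^{q}$. Then $\Z_1$ is the complement of the
zero section in $\mathrm{Hom}(\cL,\cL^q)=\cL^{q-1}$. On $\mathrm{Y}$ we have
isomorphisms of line bundles $D\simeq V/FK$ and $F^dD\simeq V/K$, whence
\[
\cL\simeq D^{q^d}\simeq\cL^{q^{d+1}}.
\]
So $\cL$ has finite order, and its first Chern class vanishes over $\qlb$. The
Gysin sequence
\[
\cdots\to\Hc^{i-1}(\mathrm{Y},\cF_\mu)\to\cH^i\to
\Hc^{i-2}(\mathrm{Y},\cF_\mu)(-1)
\xrightarrow{\ c_1(\cL^{q-1})\ }\Hc^i(\mathrm{Y},\cF_\mu)\to\cdots
\]
therefore breaks into the required short exact sequences.
\end{proof}

\section{The individual cohomology groups}

Theorem~\ref{thm:seq} bounds the cohomology of $\X_{n,d+1}$ from above, and the
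bound leaves no room for cancellation in the Euler characteristic. This gives
the inductive step.

\begin{thm}\label{thm:step}
Let $1\leq d<n$. Then $(\mathrm{P}_{n,d})$ and $(\mathrm{P}_{n-1,d})$ together
imply $(\mathrm{P}_{n,d+1})$.
\end{thm}

We first deduce the theorem of the introduction.

\begin{cor}\label{cor:main}
Assume Conjecture~1 for $d=1$ in the split groups of type $A$. Then
$(\mathrm{P}_{n,d})$ holds for all $1\leq d\leq n$, and Conjecture~1 holds in
these groups for all $d$.
\end{cor}

\begin{proof}
By \eqref{eq:DL} and Poincar\'e duality, the alternating sum of the
$\Hh^i(\X(\bpi),\qlb)$ is $\sum\varphi_\lambda(1)\chi_\lambda$. The hypothesis
thus says that the constituents of these groups are exactly the $\chi_\lambda$,
each occurring only in degree $C_1(\deg\chi_\lambda)$. The same is true for
$\GL_{n-1}$. Since $\bpi=\bpi_{J_1}\bb_1$, formula \eqref{eq:trans} embeds
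$\Hh^i(\X_{n,1},\cF_\mu)$ in $\Hh^{i+C_1(\deg\chi_\mu)}(\X(\bpi),\qlb)$. So
every constituent of $\Hh^i(\X_{n,1},\cF_\mu)$ is a $\chi_\lambda$ with
$i=C_1(\deg\chi_\lambda/\deg\chi_\mu)$. In particular no cancellation occurs in
\eqref{eq:euler}, which then gives the multiplicities. This proves
\eqref{eq:ordinary} for $d=1$, that is $(\mathrm{P}_{n,1})$, for every $n$.
Theorem~\ref{thm:step} and induction on $d$ give all the $(\mathrm{P}_{n,d})$.

Now let $\nu$ be a $d$-core of size $n-ad$. We attach to it a pair $(I,\bw)$ by
induction on $a$. If $a=0$, we take for $I$ the set of all simple reflections,
and $\bw=1$. The variety is then a point, with cohomology $E_\nu$ in degree
$0$. If $a>0$, let $(I,\bv)$ be the pair attached to $\nu$ in $\GL_{n-d}$,
acting on the last $n-d$ coordinates, and set $\bw=\bv\bb_d$. By
Lemma~\ref{lem:per},
\[
\bw^d=\bv^d\,\bb_d^{\,d}=(\bpi_{J_d}/\bpi_I)(\bpi/\bpi_{J_d})=\bpi/\bpi_I.
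\]
So $(I,\bw)$ is $d$-periodic. Moreover
$\bL_I^{\bw F}=\GL_1(q^d)^a\times\GL_{n-ad}(q)$, so with $\chi=1\otimes\chi_\nu$
we obtain a representative of each class of $d$-cuspidal pairs.

Use \eqref{eq:trans}, \eqref{eq:ordinary} and induction on $a$. Every
constituent of $\Hh^i(\X(I,\bw F),\cF_\chi)$ is a $\chi_\lambda$ for which
there is a chain $\nu=\lambda^0,\lambda^1,\dots,\lambda^a=\lambda$ of additions
of $d$-hooks with
\[
i=\sum_{k=1}^aC_d(\deg\chi_{\lambda^k}/\deg\chi_{\lambda^{k-1}})
=C_d(\deg\chi_\lambda/\deg\chi_\nu).
\]
Hence $\chi_\lambda$ lies in the block of $\chi$, and $i$ is determined by
$\lambda$ as required. This proves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $\mu$ be a partition of $n-d-1$, with $\beta$-set $X$ and gap function $g$.
By hypothesis, the source and the target of $r_i$ in Theorem~\ref{thm:seq} are
sums of unipotent representations. Hence so is $\Hc^\bullet(\X_{n,d+1},\cF_\mu)$.

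Fix a partition $\lambda$ of $n$. Let $M$, $A$, $B$ and $R$ be the polynomials
in $t$ whose coefficient of $t^i$ is the multiplicity of $\chi_\lambda$ in,
respectively, $\Hc^i(\X_{n,d+1},\cF_\mu)$, the source of $r_i$, the target of
$r_i$ and the image of $r_i$. Theorem~\ref{thm:seq} gives
$(t+t^2)M=(A-R)+t(B-R)$. Since $M$ and $R$ have non-negative coefficients,
\begin{equation}\label{eq:bound}
0\leq M\leq\frac{A+tB}{t+t^2}\qquad\text{coefficient by coefficient.}
\end{equation}

We compute $A+tB$ from the hypothesis. Call a \emph{path} a way of passing from
$X$ to the $\beta$-set of $\lambda$ by a \emph{box move} $y\mapsto y+1$ and a
\emph{hook move} $z\mapsto z+d$, in either order, each made to a vacant
position. We keep the two labels distinct even when $d=1$. The box move changes
$g$ into the function $g'$ which agrees with $g$ except that
$g'(y+1)=g(y+1)+1$. By $(\mathrm{P}_{n,d})$ and $(\mathrm{P}_{n-1,d})$, each
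path contributes one monomial:
\[
\begin{array}{lll}
t^{\,2n-d-1+g'(z)+g'(z+d)}&\text{to }A&\text{if the box move comes first,}\\[3pt]
t^{\,2n-d-1+g(z)+g(z+d)}&\text{to }B&\text{if the hook move comes first.}
\end{array}
\]
Two successive moves cannot start at the same position, nor end at the same
position. So there are two possibilities for a path. Either $y,y+1,z,z+d$ are
distinct, and two elements of $X$ are displaced. Or $z=y+1$ or $y=z+d$, and the
path adds a $(d+1)$-hook to $\mu$.

\medskip
\noindent\textbf{Case (1): $\lambda$ is not obtained from $\mu$ by adding a
$(d+1)$-hook.}
In every path the four positions are distinct. The two moves can then be made
in either order, and $g'$ agrees with $g$ at $z$ and $z+d$. Hence $A=B$, and
\eqref{eq:bound} reads $0\leq M\leq t^{-1}A$.

All the exponents in $A$ have the same parity. Indeed, if $d=1$ they are even,
because $g(z+1)=g(z)$. If $d>1$, the sets $\{y,z\}$ and $\{y+1,z+d\}$ are
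determined by $\lambda$ and $\mu$ and in turn determine $(y,z)$, so $A$ has at
most one term. Thus all the exponents in $M$ have the same parity. But
$M(-1)=0$ by \eqref{eq:euler}, so $M=0$.

\medskip
\noindent\textbf{Case (2): $\lambda=\mu*_{d+1}x$.}
Put $\delta=\delta_{d+1}(\mu,x)=2n-d-2+g(x)+g(x+d+1)$. The pair $(y,z)$ is
$(x,x+1)$ or $(x+d,x)$. For each of them exactly one order is possible, as
follows.
\[
\begin{array}{c|c|c|l|c}
(y,z)&\text{condition}&\text{first move}&\text{gap function}&
\text{term of }A+tB\\\hline
(x,x+1)&x+1\notin X&\text{box}&g'(x+1)=g(x)+1&t^{\delta+2}\\
(x,x+1)&x+1\in X&\text{hook}&g(x+1)=g(x)&t^{\delta+2}\\
(x+d,x)&x+d\in X&\text{box}&g'(x+d)=g(x+d+1)&t^{\delta+1}\\
(x+d,x)&x+d\notin X&\text{hook}&g(x+d)=g(x+d+1)-1&t^{\delta+1}
\end{array}
\]
Hence $A+tB=t^{\delta+1}+t^{\delta+2}$, and \eqref{eq:bound} reads
$0\leq M\leq t^\delta$. Since $M(-1)=\pm1$ by \eqref{eq:euler}, we get
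$M=t^\delta$.

\medskip
The two cases together prove $(\mathrm{P}_{n,d+1})$.
\end{proof}

\begin{rmk}\label{rmk:frob}
The argument also yields the Frobenius eigenvalues found in \cite{Du1}. Under
the hypothesis of Corollary~\ref{cor:main}, $F$ acts by $q^{n+x-s}$ on the copy
of $E_{\mu*_dx}$ in $\Hc^\bullet(\X_{n,d},\cF_\mu)$.

Let $c(\lambda)$ be the sum of the contents of the boxes of $\lambda$. The
Lefschetz formula in terms of the Hecke algebra \cite[\S3.3]{DMR} shows that,
for $m\geq1$ and $h\in\GL_n(q)$, the alternating trace of $hF^m$ on
$\Hc^\bullet(\X(\bpi),\qlb)$ is
\[
\sum_\lambda\varphi_\lambda(1)\,q^{m(\binom n2+c(\lambda))}\chi_\lambda(h).
\]
As $\chi_\lambda$ occurs in a single degree, the only eigenvalue of $F$ on its
isotypic component is $q^{\binom n2+c(\lambda)}$. The box added by the move
$x\mapsto x+1$ has content $x+1-s$, so \eqref{eq:trans} gives the claim for
$d=1$.

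In Case~(2) above we have $R=0$. The $\chi_\lambda$-part of $\cH^{\delta+1}$ is
therefore isomorphic both to that of $\Hc^\delta(\X_{n,d+1},\cF_\mu)$ and to the
contribution of the path with $z=x$. By induction on $d$, $F$ acts on the latter
by $q^{n+x-s}$ if the box move comes first, and by $q\cdot q^{n-1+x-s}$
otherwise.
\end{rmk}

\end{document}
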